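# A short elliptic proof of the error bounds for the Riemannian Langevin algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bharath, Lewis, Sharma and Tretyakov proved that the Riemannian Langevin algorithm on a compact manifold has bias $O(h+e^{-\lambda T})$, with companion bounds for time averages and stationary measures. We give a short proof under the same smoothness assumptions. We compare one step of the chain with the resolvent $(I-hA)^{-1}$ of the Langevin generator $A$. A maximum principle shows that this resolvent strictly contracts an explicit Hölder seminorm of $A^2u$, and the bias bound follows by summing a geometric series. The proof uses no parabolic equation, no ergodic theorem and no derivative estimate for the diffusion semigroup.

## 1. The theorem

Let $(M,g)$ be a compact connected Riemannian manifold without boundary, with dimension $q$, distance $\rho$ and diameter $D$. Fix $0<\epsilon<1$, and assume that $g$ and the potential $\phi$ are of class $C^{3,\epsilon}$. Let $\mu$ be the probability measure proportional to $e^{-\phi}\,d\mathrm{vol}_g$, and put
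$$
b=-\tfrac12\nabla\phi,\qquad Au=\tfrac12\Delta u+\langle b,\nabla u\rangle .
$$
Write $\|\cdot\|_k$ and $\|\cdot\|_{k,\epsilon}$ for the norms of $C^k(M)$ and $C^{k,\epsilon}(M)$.

The algorithm of [1], with step size $h>0$, is the Markov chain
$$
X_{n+1}=F_{X_n}\big(h\,b(X_n)+\sqrt h\,\sigma(X_n)\xi_{n+1}\big).
$$
Its ingredients are as follows.

**Frame.** The map $\sigma(x):\mathbb R^q\to T_xM$ is a linear isometry, Borel in $x$. In [1] it is $g^{-1/2}(x)$ in a chart.

**Noise.** The $\xi_n$ are independent copies of a random vector $\xi$, independent of $X_0$, with
$$
\mathbb E\xi^i=0,\qquad \mathbb E\xi^i\xi^j=\delta_{ij},\qquad \mathbb E\xi^i\xi^j\xi^k=0,\qquad \mathbb E|\xi|^4<\infty .
$$

**Step map.** The map $F:TM\to M$ is either the exponential map or a retraction, meaning a smooth map with $F_x(0)=x$ and $d(F_x)_0=\mathrm{id}$. Let $a_x(v)$ be the covariant acceleration of $s\mapsto F_x(sv)$ at $s=0$. It is quadratic in $v$, and it vanishes when $F=\exp$. We assume that
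$$
\big|\mathbb E\,a_x\big(\sqrt h\,b(x)+\sigma(x)\xi\big)\big|\le Ch\qquad(x\in M,\ 0<h\le1). \tag{1}
$$
This is the first of the two conditions on retractions in [1, §3.2]. We do not need the second.

By compactness there is $K\ge0$ with $\mathrm{Ric}+\mathrm{Hess}\,\phi\ge-Kg$. Set
$$
\kappa=2\epsilon(1-\epsilon)D^{-2}e^{-KD^2/8},\qquad \lambda=\log(1+\kappa).
$$
Throughout, $C$ and the constants in $O(\cdot)$ depend only on $M,g,\phi,\epsilon,F$ and the law of $\xi$.

**Theorem.** *Let $h>0$, $N\ge1$ and $T=Nh$, and let $X_0$ have any law.*

**(a)** *For $f\in C^{4,\epsilon}(M)$,*
$$
|\mathbb Ef(X_N)-\mu(f)|\le C\|f\|_{4,\epsilon}\,(h+e^{-\lambda T}).
$$

**(b)** *For $f\in C^{2,\epsilon}(M)$, the time average $\bar f_N=\frac1N\sum_{n=0}^{N-1}f(X_n)$ satisfies*
$$
|\mathbb E\bar f_N-\mu(f)|\le C\|f\|_{2,\epsilon}\Big(h+\frac1T\Big),\qquad
\mathbb E\big(\bar f_N-\mu(f)\big)^2\le C\|f\|_{2,\epsilon}^2\Big(h^2+\frac1T\Big).
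$$

**(c)** *Every stationary probability measure $\mu^h$ of the chain satisfies*
$$
|\mu^h(f)-\mu(f)|\le C\|f\|_{2,\epsilon}\,h\qquad(f\in C^{2,\epsilon}(M)).
$$

**(d)** *If $Y$ is the diffusion with generator $A$ started from the law of $X_0$, then*
$$
|\mathbb Ef(X_N)-\mathbb Ef(Y_T)|\le C\|f\|_{4,\epsilon}\,h\qquad(f\in C^{4,\epsilon}(M)).
$$

Parts (a)–(d) contain Theorems 4.1–4.4 of [1], in the numbering of the arXiv version. The norm in the mean-square bound is squared, as homogeneity requires.

The ensemble estimator of [1] is the average of $L$ independent copies of $f(X_N)$, so (a) bounds its bias. Applying (a) to $f$ and $f^2$ shows that its variance is
$$
L^{-1}\Big[\mathrm{Var}_\mu f+O\big(\|f\|_{4,\epsilon}^2(h+e^{-\lambda T})\big)\Big].
$$

## 2. Previous proofs and what is new

The proof in [1] follows Talay [2] for (a) and (d), and Mattingly, Stuart and Tretyakov [3] for (b) and (c). It combines term-by-term covariant Taylor expansions with four quoted results:

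1. parabolic Schauder theory and the Feynman–Kac formula for the backward Kolmogorov equation;
2. exponential ergodicity of the diffusion;
3. exponential decay of the space and time derivatives of the Kolmogorov solution, from Grorud and Talay [4, Lemma 6.4];
4. elliptic Schauder theory for the Poisson equation.

Item 3 carries the main difficulty, since it makes the error uniform in time. We know of no other proof of the theorem in this generality, and related long-time analyses rest on the same kind of estimate. Decay of the derivatives of the semigroup is a hypothesis in the Euclidean criterion of Crisan, Dobson and Ottobre [5], who then study sufficient conditions for it. It is also a hypothesis in the higher-order theory on manifolds of Busnot Laurent and Macé [6]. The coupling analysis of Cheng, Zhang and Sra [7] goes through pathwise approximation and does not give weak order one.

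**What is new is a proof that removes items 1–3.** Two observations make this possible.

* The resolvent $R=(I-hA)^{-1}$ can replace the diffusion as the object of comparison. Then no time derivatives occur.
* Since $R$ commutes with $A$, control of four derivatives of $R^nf$ reduces to control of the modulus of continuity of one scalar function, $R^nA^2f$. A maximum principle contracts this modulus at every step. This one inequality gives both the summability of the local errors and the convergence to equilibrium.

The proof also gives slightly more than [1]. The rate $\lambda$ is explicit, one condition on retractions is dropped, and all four parts are proved for retractions. The mean-square bound uses only four moments of the noise, because we never square the fourth-order Taylor remainder.

The individual tools are classical. Approximation by powers of a resolvent is standard in semigroup theory [8, Ch. IX]. The computation in Lemma 2 is the two-point argument of Andrews and Clutterbuck [9], in the Bakry–Émery form of Andrews and Ni [10]. We apply it to a resolvent and a Hölder modulus. Concave moduli of this kind appear in the Ishii–Lions method [11] and in reflection coupling [12]. Parts (b) and (c) use the Poisson equation as in [3], with a single martingale.

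### The two textbook facts we quote

Let $C_0^{k,\epsilon}$ be the space of $u\in C^{k,\epsilon}(M)$ with $\mu(u)=0$.

**(S) Elliptic Schauder theory.** *For $k=0$ and $k=2$, the map $A:C_0^{k+2,\epsilon}\to C_0^{k,\epsilon}$ is an isomorphism of Banach spaces.*

This is the usual solvability theorem for the Poisson equation on a closed manifold; see [13, Ch. 6] and [14, §§1.4–1.5]. It applies because $A=\frac12e^{\phi}\,\mathrm{div}(e^{-\phi}\nabla\,\cdot\,)$ is elliptic with $C^{2,\epsilon}$ coefficients, is symmetric in $L^2(\mu)$, and has only the constants in its kernel. The case $k=2$ is item 4 above. The statement involves neither time nor the step size.

**(V) Variation of length** [15, Ch. 1]. *Let $\gamma:[0,r]\to M$ be a unit-speed geodesic and $W$ a $C^2$ vector field along it. Let $\ell(s)$ be the length of $t\mapsto\exp_{\gamma(t)}(sW(t))$. Then $\ell$ is $C^2$ near $0$, and $\ell'(0)=\langle W,\dot\gamma\rangle\big|_0^r$. If $W$ is parallel, of unit length and normal to $\gamma$, then*
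$$
\ell''(0)=-\int_0^r\sec(W,\dot\gamma)\,dt,
$$
*where $\sec$ denotes sectional curvature.*

A $C^3$ metric suffices for (V), since its geodesic flow is $C^2$.

## 3. Two lemmas

The theorem is trivial for $h>1$, because $f$ is bounded. From now on $h\le1$. Write $\mathbb E_n$ for conditional expectation given $X_0,\dots,X_n$.

**Lemma 1 (one step).** *For $u\in C^4(M)$,*
$$
\big|\mathbb E_nu(X_{n+1})-u(X_n)-hAu(X_n)\big|\le Ch^2\|u\|_4, \tag{2}
$$
$$
\mathbb E_n\big(u(X_{n+1})-u(X_n)\big)^2\le Ch\|u\|_4^2. \tag{3}
$$

*Proof.* Normalize $\|u\|_4=1$. For $v\in T_xM$ with $|v|\le1$, put $c(s)=F_x(sv)$ on $[0,1]$. For $1\le k\le4$, the $k$-th derivative of $u\circ c$ equals $\nabla^ku(\dot c,\dots,\dot c)$ if $F=\exp$, and $d^k(u\circ F_x)_{sv}(v,\dots,v)$ if $F$ is a smooth retraction. In both cases it is $O(|v|^k)$, and at $s=0$ it is a homogeneous polynomial of degree $k$ in $v$. Taylor's formula gives
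$$
u(F_x(v))-u(x)=O(|v|), \tag{4}
$$
$$
u(F_x(v))-u(x)=du(v)+\tfrac12\mathrm{Hess}\,u(v,v)+\tfrac12du(a_x(v))+p_x(v)+O(|v|^4), \tag{5}
$$
where $p_x$ is a cubic form with uniformly bounded coefficients. Both formulas also hold for $|v|>1$: the left side is bounded, and every term on the right of (5) is then $O(|v|^4)$.

Now take $v=hb(x)+\sqrt h\,\sigma(x)\xi$. In an orthonormal basis,
$$
\mathbb Ev=hb,\qquad \mathbb Ev^{\otimes2}=hI+O(h^2),\qquad \mathbb Ev^{\otimes3}=O(h^2),\qquad \mathbb E|v|^4=O(h^2).
$$
Also $\mathbb Ea_x(v)=O(h^2)$ by (1), since $a_x$ is quadratic. Taking expectations in (5) gives (2). Squaring (4) and taking expectations gives (3). ∎

Define a modulus of continuity and its seminorm by
$$
\omega(r)=\int_0^r t^{\epsilon-1}e^{-Kt^2/8}\,dt,\qquad [w]=\sup_{x\ne y}\frac{w(y)-w(x)}{\omega(\rho(x,y))}.
$$
On $[0,D]$ we have $e^{-KD^2/8}r^\epsilon\le\epsilon\,\omega(r)\le r^\epsilon$. A continuous function of mean zero vanishes somewhere, so $[\,\cdot\,]$ is an equivalent norm on $C_0^{0,\epsilon}$. Direct differentiation gives
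$$
2\omega''(r)+\tfrac12Kr\,\omega'(r)=-2(1-\epsilon)r^{\epsilon-2}e^{-Kr^2/8}\le-\kappa\,\omega(r)\qquad(0<r\le D). \tag{6}
$$

**Lemma 2 (maximum principle).** *For $w\in C^2(M)$,*
$$
(1+\kappa h)\,[w]\le[w-hAw].
$$

*Proof.* We may assume $[w]=1$. Since $w$ is Lipschitz and $\epsilon<1$, the quotient defining $[w]$ tends to $0$ at the diagonal. So the supremum is attained: there are $x\ne y$ with $w(y)-w(x)=\omega(r)$, where $r=\rho(x,y)$.

Let $\gamma:[0,r]\to M$ be a unit-speed minimizing geodesic from $x$ to $y$, and let $W$ and $\ell$ be as in (V). Distance is at most length and $\omega$ is increasing, so
$$
w\big(\exp_y sW(r)\big)-w\big(\exp_x sW(0)\big)\le\omega(\ell(s)),\qquad\text{with equality at }s=0. \tag{7}
$$
Both sides are $C^2$ near $s=0$, even if $y$ lies in the cut locus of $x$.

The first derivatives of the two sides agree at $s=0$. Since $W(0)$ and $W(r)$ are arbitrary,
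$$
\nabla w(x)=\omega'(r)\dot\gamma(0),\qquad \nabla w(y)=\omega'(r)\dot\gamma(r).
$$
Therefore
$$
\langle\nabla\phi,\nabla w\rangle(y)-\langle\nabla\phi,\nabla w\rangle(x)=\omega'(r)\int_0^r\mathrm{Hess}\,\phi(\dot\gamma,\dot\gamma)\,dt. \tag{8}
$$

Next compare second derivatives in (7) for $q$ choices of $W$. The first is $W(t)=(2t/r-1)\dot\gamma(t)$, for which $\ell(s)=r+2s$. The others are $q-1$ orthonormal parallel fields normal to $\gamma$, for which $\ell'(0)=0$. At each endpoint these $q$ fields form an orthonormal basis. Adding the $q$ inequalities and using (V) gives
$$
\Delta w(y)-\Delta w(x)\le4\omega''(r)-\omega'(r)\int_0^r\mathrm{Ric}(\dot\gamma,\dot\gamma)\,dt. \tag{9}
$$

Subtract (8) from (9) and divide by $2$. By the choice of $K$ and by (6),
$$
Aw(y)-Aw(x)\le2\omega''(r)+\tfrac12Kr\,\omega'(r)\le-\kappa\,\omega(r).
$$
Hence $(w-hAw)(y)-(w-hAw)(x)\ge(1+\kappa h)\,\omega(r)$. ∎

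## 4. Proof of the theorem

By subtracting a constant and rescaling, we may assume that $\mu(f)=0$ and that $f$ has norm $1$ in the relevant Hölder space.

### Part (a)

**The resolvent exists.** The map $I-hA:C_0^{4,\epsilon}\to C_0^{2,\epsilon}$ is the sum of a compact inclusion and, by (S), an isomorphism. It is injective, because $u=hAu$ implies $\mu(u^2)=-\frac h2\mu(|\nabla u|^2)\le0$. By the Fredholm alternative it has an inverse $R$. In particular, $R$ maps $C_0^{4,\epsilon}$ into itself.

**The resolvent contracts.** On $C_0^{4,\epsilon}$ put
$$
\|u\|_*=[A^2u].
$$
By (S), applied twice, this norm is equivalent to $\|\cdot\|_{4,\epsilon}$. It does not depend on $h$.

Let $u\in C_0^{4,\epsilon}$ and $z=Ru$. Then $Az=(z-u)/h$ lies in $C^{4,\epsilon}$. So $w=A^2z$ is $C^2$, and applying $A^2$ to $z-hAz=u$ gives $w-hAw=A^2u$. Lemma 2 now says that
$$
\|Ru\|_*\le(1+\kappa h)^{-1}\|u\|_*. \tag{10}
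$$

**The chain follows the resolvent.** We have
$$
Ru=u+hARu=u+hAu+h^2A^2Ru,
$$
and $\|A^2Ru\|_0\le C\|Ru\|_*\le C\|u\|_*$. Together with (2), this gives
$$
\big|\mathbb Eu(X_{n+1})-\mathbb E(Ru)(X_n)\big|\le Ch^2\|u\|_* .
$$
Apply this with $u=R^kf$ and $n=N-1-k$, and sum over $0\le k<N$. The sum telescopes, and (10) gives
$$
\big|\mathbb Ef(X_N)-\mathbb E(R^Nf)(X_0)\big|\le Ch^2\sum_{k\ge0}(1+\kappa h)^{-k}\le Ch. \tag{11}
$$
Finally, $1+\kappa h\ge(1+\kappa)^h$ for $h\le1$. So (10) also gives
$$
\|R^Nf\|_0\le C(1+\kappa h)^{-N}\le Ce^{-\lambda T}.
$$
With (11), this proves (a).

### Part (b)

By (S) there is $u$ with $Au=f$ and $\|u\|_4\le C$. Put $d_n=u(X_{n+1})-\mathbb E_nu(X_{n+1})$. Then (2) reads
$$
hf(X_n)=u(X_{n+1})-u(X_n)-d_n+O(h^2),
$$
with a deterministic bound on the error. Summing over $n<N$ and dividing by $T$ gives
$$
\bar f_N=-\frac1T\sum_{n<N}d_n+O\Big(h+\frac1T\Big).
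$$
The $d_n$ are martingale differences, and $\mathbb Ed_n^2\le Ch$ by (3). So the first term on the right has mean $0$ and second moment at most $CNh/T^2=C/T$. This proves the bias bound, and the mean-square bound for $T\ge1$. For $T<1$ the mean-square bound holds because $f$ is bounded.

### Part (c)

Start the chain from $\mu^h$. Then $\mathbb E\bar f_N=\mu^h(f)$ for every $N$. Let $N\to\infty$ in (b).

### Part (d)

For $u\in C^4(M)$ we have $Au\in C^2(M)$. Dynkin's formula, applied to $u$ and then to $Au$, gives
$$
\mathbb E_xu(Y_h)=u(x)+hAu(x)+\int_0^h(h-s)\,\mathbb E_xA^2u(Y_s)\,ds,
$$
where $\mathbb E_x$ refers to $Y_0=x$. So the Markov chain $(Y_{nh})_{n\ge0}$ satisfies (2). That was the only property of $(X_n)$ used to prove (11). Hence $\mathbb Ef(Y_T)$ and $\mathbb Ef(X_N)$ both lie within $Ch$ of $\mathbb E(R^Nf)(X_0)$. ∎

## 5. Two remarks on scope

**Steps computed in charts.** Let $\widetilde F:TM\to M$ be a Borel map with $\rho(\widetilde F_x(v),F_x(v))\le C|v|^4$. Since $u$ is Lipschitz and bounded, (4) and (5) remain true with $\widetilde F$ on the left side. So the theorem holds for $\widetilde F$. This covers the Runge–Kutta approximation of geodesics in [1, §3.2], including switches between charts.

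**Stationary measures.** Part (c) applies to every stationary measure. As in [1], one exists by the Krylov–Bogolyubov theorem whenever the chain is Feller. This is the case, for example, if $\sigma$ is continuous or the law of $\xi$ is rotation invariant. None of the estimates above uses the Feller property.

## References

[1] K. Bharath, A. Lewis, A. Sharma and M. V. Tretyakov, *Sampling and estimation on manifolds using the Langevin diffusion*, J. Mach. Learn. Res. 26(71) (2025), 1–50; arXiv:2312.14882.

[2] D. Talay, *Second-order discretization schemes of stochastic differential systems for the computation of the invariant law*, Stochastics Stochastics Rep. 29 (1990), 13–36.

[3] J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, *Convergence of numerical time-averaging and stationary measures via Poisson equations*, SIAM J. Numer. Anal. 48 (2010), 552–577.

[4] A. Grorud and D. Talay, *Approximation of Lyapunov exponents of nonlinear stochastic differential equations*, SIAM J. Appl. Math. 56 (1996), 627–650.

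[5] D. Crisan, P. Dobson and M. Ottobre, *Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups*, Trans. Amer. Math. Soc. 374 (2021); arXiv:1905.03524.

[6] A. Busnot Laurent and S. Macé, *Post-processed frozen-flow methods for the long time sampling of ergodic dynamics on Riemannian manifolds*, arXiv:2606.06150 (2026).

[7] X. Cheng, J. Zhang and S. Sra, *Efficient sampling on Riemannian manifolds via Langevin MCMC*, Adv. Neural Inf. Process. Syst. 35 (2022), 5995–6006.

[8] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[9] B. Andrews and J. Clutterbuck, *Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue*, Anal. PDE 6 (2013); arXiv:1204.5079.

[10] B. Andrews and L. Ni, *Eigenvalue comparison on Bakry–Emery manifolds*, Comm. Partial Differential Equations 37 (2012); arXiv:1111.4967.

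[11] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[12] A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016); arXiv:1305.1233.

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[14] D. D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.

[15] J. Cheeger and D. G. Ebin, *Comparison Theorems in Riemannian Geometry*, North-Holland, 1975.
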